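\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thintro}{Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}
\newtheorem{question}{Question}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\MM{\mathbb{M}}
\def\calC{\mathcal{C}}
\def\calM{\mathcal{M}}
\def\calP{\mathcal{P}}
\def\calH{\mathcal{H}}
\def\frakM{\mathfrak{M}}
\def\frakP{\mathfrak{P}}
\def\si{\mathfrak{S}}
\def\be{\mathbf{e}}
\def\bff{\mathbf{f}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Fil{\mathrm{Fil}}
\def\Rep{\mathrm{Rep}}
\def\Max{\mathrm{Max}}
\def\Min{\mathrm{Min}}
\def\st{{\mathrm{st}}}
\def\qst{{\mathrm{qst}}}
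\def\cris{{\mathrm{cris}}}
\def\Ast{\hat A_\st}
\def\Acris{A_\cris}
\def\Mod#1{\mathrm{Mod}^{r,\phi}_{/#1}}
\def\ModN#1{\mathrm{Mod}^{r,\phi,N}_{/#1}}
\def\pMod{{}'\mathrm{Mod}^{r,\phi}_{/S}}
\def\pModN{{}'\mathrm{Mod}^{r,\phi,N}_{/S}}

\title{Torsion semi-stable representations\\ and maximal Breuil modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a $p$-adic field of arbitrary ramification and let $r<p-1$.
We prove that the quotients of two lattices in semi-stable
(resp.\ crystalline) representations of $G_K$ with Hodge--Tate weights in
$\{0,\dots,r\}$ are classified by an abelian category of maximal Breuil
modules. This extends the main theorem of Caruso and Liu on
quasi-semi-stable representations to modules with a monodromy operator,
killed by any power of $p$, and identifies the representations obtained.
The identification rests on the fact that every torsion Breuil module is
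a quotient of two strongly divisible modules, which Caruso and Liu had
conjectured to be false.
\end{abstract}

\tableofcontents

\section*{Introduction}

Throughout, $k$ is a perfect field of characteristic $p>2$, $W=W(k)$ has
Frobenius $\sigma$, and $K$ is a totally ramified extension of degree $e$
of $K_0=W[1/p]$. We choose a uniformizer $\pi$ of $K$, with minimal
polynomial $E=E(u)$, and a compatible system $\underline\pi=(\pi_n)$ of
$p^n$-th roots of $\pi$. The absolute Galois groups of $K$ and of
$\bigcup_n K(\pi_n)$ are written $G_K$ and $G_\infty$. Except in
\S\ref{sec:last}, $r$ is an integer with $0\leq r\leq p-2$.

Let $\Rep_r^\st$ (resp.\ $\Rep_r^\cris$) be the category of finite
$\Z_p[G_K]$-modules that are quotients of two stable lattices in a
semi-stable (resp.\ crystalline) representation with Hodge--Tate weights
in $\{0,\dots,r\}$. To study it, Breuil introduced a category
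$\ModN{S_\infty}$ of torsion modules over a ring $S\subset K_0[[u]]$,
and a contravariant functor $T_\st$ from it to representations of $G_K$.
When $er\geq p-1$, this category need not be abelian, nor $T_\st$ full.
Caruso and Liu \cite[theorem 1]{CL} repaired both defects by means of
maximal and minimal objects, but only after forgetting the operator $N$
and restricting to $G_\infty$. They asked whether their theorem holds
with $N$, and which objects are quotients of two strongly divisible
modules \cite[questions 2 and 1]{CL}. We settle both points.

Write $\calC^\st=\ModN{S_\infty}$. Let $J$ be the kernel of $S\to W$,
$u\mapsto0$. A module $\calM$ is called \emph{crystalline} if
$N(\calM)\subset J\calM$, and $\calC^\cris\subset\calC^\st$ is the full
subcategory of crystalline objects.

\begin{thintro}\label{th:main}
Let $\star\in\{\st,\cris\}$.
\begin{itemize}
\item[(i)] Every $\calM\in\calC^\star$ admits morphisms
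$\iota_{\max}:\calM\to\Max(\calM)$ and $\iota_{\min}:\Min(\calM)\to\calM$
in $\calC^\star$ which become isomorphisms under $T_\st$ and are
universal: if $f:\calM\to\calM'$ (resp.\ $f:\calM'\to\calM$) is a
morphism of $\calC^\star$ with $T_\st(f)$ bijective, there is a unique
$g$ such that $gf=\iota_{\max}$ (resp.\ $fg=\iota_{\min}$).
\item[(ii)] $\Max$ and $\Min$ are idempotent functors, and their
essential images $\Max^\star$ and $\Min^\star$ are abelian. The functor
$\Max:\calC^\star\to\Max^\star$ (resp.\ $\Min:\calC^\star\to\Min^\star$)
is exact, is left (resp.\ right) adjoint to the inclusion, and is the
localization at the morphisms inverted by $T_\st$. The two functors induce
quasi-inverse equivalences between $\Min^\star$ and $\Max^\star$.
\item[(iii)] The functor $T_\st$ is an anti-equivalence from $\Max^\star$,
and also from $\Min^\star$, onto $\Rep_r^\star$.
\end{itemize}
\end{thintro}

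Nothing is assumed on $e$, on the perfect field $k$, or on the power of
$p$ that kills the objects. The bound on $r$ is optimal: the statement
fails for $r=p-1$ (proposition \ref{prop:sharp}). The description of the
image in (iii) comes from our second result.

\begin{thintro}\label{th:lift}
Every $\calM\in\ModN{S_\infty}$ fits in an exact sequence
$0\to\calP'\to\calP\to\calM\to0$ in which $\calP$ and $\calP'$ are
strongly divisible modules of weight $r$. If $\calM$ is crystalline, they
can be taken crystalline.
\end{thintro}

This disproves the conjecture, made in \cite[\S5]{CL}, that some objects
have no such presentation. Note that the rank of $\calP$ is allowed to
exceed the number of generators of $\calM$.

\medskip

Let us compare with earlier work. Maximal and minimal models originate
with Raynaud \cite{Ra}. For $er<p-1$, Caruso \cite{Ca2}, after Breuil
\cite{Br2} for $e=1$, proved that $\calC^\st$ is abelian and that $T_\st$
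is fully faithful. In that range every object is maximal, and theorem
\ref{th:main} adds the determination of the image. The closest result is
Caruso's paper \cite{Ca3}. It constructs maximal and minimal objects and
proves full faithfulness for any $e$, for objects \emph{killed by $p$};
quotients of strongly divisible modules are treated there as a separate
subcategory. It also describes the simple objects, which is the remaining
part of \cite[question 2]{CL}. Ozeki \cite{Oz} built a maximal theory for
torsion $(\varphi,\hat G)$-modules of any height. Its representations
include the torsion semi-stable ones, but equality is not proved. Without
$N$, theorem \ref{th:lift} is \cite[theorem V.2.a]{Ca1}. More recently,
Bartlett, Le Hung and Levin \cite{BLL} embedded the moduli of crystalline
Breuil--Kisin modules modulo $p$ into a moduli of modules with truncated
monodromy. They showed that a refinement of this embedding is an
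isomorphism for the weights $(2,1,0)$, when $p\geq5$ and $3\mid e$.

\medskip

Section \ref{sec:settings} fixes the definitions and lists the results we
quote. In section \ref{sec:max} we show that a submodule cut out by a
$G_K$-subrepresentation is stable under $N$, and we deduce theorem
\ref{th:main} except for the description of the image. Theorem
\ref{th:lift} is proved in two stages. Section \ref{sec:gauges} lifts the
fibre of $\calM$ at $u=0$, and section \ref{sec:lift} extends this lift to
$S$ by successive approximations. The last section treats $r=p-1$ and
raises a question.

\section{Settings}\label{sec:settings}

\subsection{Breuil modules and Kisin modules}

Put $\si=W[[u]]$, $q(i)=\lfloor i/e\rfloor$ and $\gamma_i(x)=x^i/i!$.
Breuil's ring is the $p$-adically complete local domain
$$S=\Big\{\sum_{i\geq0}a_i\frac{u^i}{q(i)!}\ :\ a_i\in W,\ a_i\to0\Big\}.$$
It carries the $\sigma$-linear Frobenius $\phi(u)=u^p$ and the derivation
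$N=-u\frac d{du}$. Let $\Fil^wS$ be the closed ideal generated by the
$\gamma_i(E)$ with $i\geq w$ (it is $S$ if $w\leq0$). For $0\leq w\leq p$
one has $S/\Fil^wS=\si/E^w$, which has no $p$-torsion and no $u$-torsion.
For $w\leq p-1$ we set $\phi_w=p^{-w}\phi:\Fil^wS\to S$; the element
$c=\phi_1(E)$ is a unit. Finally $S_1=S/pS$ and
$J_m=S\cap u^mK_0[[u]]$, so that $J=J_1$.

An object of $\pMod$ is an $S$-module $\calM$ with a submodule
$\Fil^r\calM\supset\Fil^rS\cdot\calM$ and a $\phi$-semi-linear map
$\phi_r:\Fil^r\calM\to\calM$ such that
\begin{equation}\label{eq:axiom}
\phi_r(sx)=c^{-r}\phi_r(s)\phi_r(E^rx)\qquad(s\in\Fil^rS,\ x\in\calM).
\end{equation}
A \emph{connection} on an $S$-module is an additive endomorphism $\nabla$
with $\nabla(sx)=N(s)x+s\nabla(x)$. An object of $\pModN$ has in addition a
connection $N$ such that $EN$ preserves $\Fil^r\calM$ and
$\phi_r\circ EN=cN\circ\phi_r$. A short sequence is exact if it is exact on
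the modules and on $\Fil^r$.

Among the objects generated by the image of $\phi_r$, those which are
finite free over $S_1$ form $\Mod{S_1}$ and $\ModN{S_1}$. The closures of
these categories under extensions are $\Mod{S_\infty}$ and
$\ModN{S_\infty}$. Those which are finite free over $S$, with
$\calM/\Fil^r\calM$ free of $p$-torsion, form $\Mod S$ and $\ModN S$. The
objects of the latter are the \emph{strongly divisible modules}.

It is convenient to let $\calC^\st$ denote, from now on, the category of all
objects of $\pModN$ which lie in $\Mod{S_\infty}$ once $N$ is forgotten.
It contains $\ModN{S_\infty}$, and corollary \ref{cor:same} will show that
the two coincide.

A \emph{torsion Kisin module} is a finitely generated $\si$-module
$\frakM$, killed by a power of $p$ and without $u$-torsion, with a
semi-linear map $\phi$ whose linearization $\psi:\phi^*\frakM\to\frakM$
has cokernel killed by $E^r$. It gives the object
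$\calM=S\otimes_\si\phi^*\frakM$, where
$$\Fil^r\calM=(1\otimes\psi)^{-1}(\Fil^rS\otimes_\si\frakM),\qquad
\phi_r=(\phi_r\otimes1)\circ(1\otimes\psi).$$
Free Kisin modules are defined and treated in the same way. We always use
matching letters $\frakM$ and $\calM$.

Let $R=\varprojlim\mathcal O_{\bar K}/p$. The ring $\Acris$ is an
$S$-algebra by $u\mapsto[\underline\pi]$. The ring $\Ast$ is the $p$-adic
completion of $\bigoplus_i\Acris\gamma_i(X)$, with
$u=[\underline\pi](1+X)^{-1}$, $\phi(X)=(1+X)^p-1$ and
$N=(1+X)\frac d{dX}$. An element $\sum a_i\gamma_i(X)$ is in $\Fil^r$ when
$a_i\in\Fil^{r-i}\Acris$ for all $i$. An element $g\in G_K$ multiplies
$1+X$ by $[g(\underline\pi)/\underline\pi]$. For torsion objects one sets
$$T_\qst(\calM)=\Hom_{\pMod}(\calM,\Acris\otimes\Q_p/\Z_p),\qquad
T_\st(\calM)=\Hom_{\pModN}(\calM,\Ast\otimes\Q_p/\Z_p),$$
and $T_\st(\calP)=\Hom_{\pModN}(\calP,\Ast)$ for $\calP$ strongly
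divisible. We shall use the following results.

\begin{itemize}
\item[(F1)] Torsion Kisin modules are stable under kernels and images, and
their maps $\psi$ are injective. The functor $\frakM\mapsto\calM$ is an
exact equivalence onto $\Mod{S_\infty}$, whose quasi-inverse is exact and
preserves surjections. It is also an equivalence from free Kisin modules
onto $\Mod S$. It preserves the exactness of
$0\to\frakP'\to\frakP\to\frakM\to0$ when $\frakP,\frakP'$ are free and
$\frakM$ is torsion \cite[2.1.1--2.1.3, 2.2.1, 2.3.1, 2.3.2]{CL}.
\item[(F2)] Let $T\mapsto\MM(T)$ be Fontaine's exact anti-equivalence from
finite $\Z_p$-representations of $G_\infty$ to torsion \'etale
$\phi$-modules over $\si[1/u]$ \cite[A.1.2]{Fo1}. Then
$\MM(T_\qst(\calM))=\frakM[1/u]$ functorially \cite[2.1.4, \S3.1]{CL}.
\item[(F3)] For $T$ fixed, the chains of torsion Kisin modules
$\frakM\subset\MM(T)$ with $\frakM[1/u]=\MM(T)$ have bounded length
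\cite[3.2.5]{CL}.
\item[(F4)] $T_\st$ is an anti-equivalence from strongly divisible modules
to lattices in semi-stable representations with weights in
$\{0,\dots,r\}$ \cite{Li}. The $(\phi,N)$-module of the representation is
$(\calP/J\calP)[1/p]$ \cite{Br1}, so crystalline modules correspond to
crystalline representations. A sequence as in theorem \ref{th:lift} gives
an exact sequence $0\to T_\st(\calP)\to T_\st(\calP')\to T_\st(\calM)\to0$
\cite[1.2.2]{CL}.
\end{itemize}

\subsection{The Galois action in terms of $N$}

For $\calM\in\pMod$ and any integer $w\leq r$, put
$$\Fil^w\calM=\{x\in\calM: E^{r-w}x\in\Fil^r\calM\},\qquad
\phi_w(x)=c^{w-r}\phi_r(E^{r-w}x).$$
All morphisms respect these data. We have $\Fil^w\calM=\calM$ for
$w\leq0$, and $\phi_{w-1}=p\phi_w$ on $\Fil^w\calM$. On $\Acris/p^n$ we
recover the usual filtration, because $\Acris/(p^n,\Fil^r)=W_n(R)/E^r$ and
$E$ is not a zero divisor in $W_n(R)$.

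\begin{lemma}\label{lem:Nw}
If $\calM\in\pModN$ and $w\leq r$, then
$N(\Fil^w\calM)\subset\Fil^{w-1}\calM$ and $N\phi_w=\phi_{w-1}N$.
\end{lemma}

\begin{proof}
Let $a=r-w$ and $x\in\Fil^w\calM$. The identity
$EN(E^ax)=aN(E)E^ax+E^{a+1}Nx$ gives the inclusion. Applying $\phi_r$ and
using $\phi(N(E))=N(c)$, we get
$cN(c^a\phi_wx)=aN(c)c^a\phi_wx+c^{a+1}\phi_{w-1}Nx$. The formula follows
by the Leibniz rule.
\end{proof}

Write $N^{(i)}=N(N-1)\cdots(N-i+1)$. The next lemma is due to Breuil
\cite[2.3.1.1]{Br3}. We include a proof because $\calC^\st$ is \emph{a
priori} larger than his category.

\begin{lemma}\label{lem:taylor}
For $\calM\in\calC^\st$, evaluation at $X=0$ is a $G_\infty$-equivariant
bijection $T_\st(\calM)\to T_\qst(\calM)$. Its inverse sends $f$ to
$\hat f:x\mapsto\sum_if(N^{(i)}x)\gamma_i(X)$.
\end{lemma}

\begin{proof}
On $\calM/p\calM$ the operator $N^{(p)}=N^p-N$ is $S$-linear. Since
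$N^{r+1}\phi_r=\phi_{-1}N^{r+1}=p\phi_0N^{r+1}$, the operator
$(N^p-N)^{r+1}$ kills a set of generators of $\calM/p\calM$, so it is zero
there. Hence $N^{(i)}=0$ on $\calM$ for large $i$, and the sum is finite.

The coefficients of $y=\sum a_i\gamma_i(X)$ are $a_i=(N^{(i)}y)|_{X=0}$.
So $\hat f(x)$ is the only element with $(N^i\hat f(x))|_{X=0}=f(N^ix)$ for
all $i$. It follows that $\hat f$ is $S$-linear, commutes with $N$, and is
the only possible preimage of $f$. It respects $\Fil^r$ by lemma
\ref{lem:Nw}. For $x\in\Fil^r\calM$ the same lemma gives
$(N^i\phi_r\hat f(x))|_{X=0}=\phi_{r-i}f(N^ix)=f(N^i\phi_rx)$, so
$\phi_r\hat f=\hat f\phi_r$.
\end{proof}

We identify the two groups. By (F1) and (F2), $T_\st$ is then exact and
faithful on $\calC^\st$.

\section{Maximal and minimal objects}\label{sec:max}

\subsection{A criterion for stability under $N$}

This subsection is devoted to the following statement.

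\begin{theo}\label{th:key}
Let $\calM\in\calC^\st$, and let $0\to\frakM'\to\frakM\to\frakM''\to0$ be
an exact sequence of torsion Kisin modules. If the subgroup
$U=T_\qst(\calM'')$ of $T_\st(\calM)$ is stable under $G_K$, then
$N(\calM')\subset\calM'$.
\end{theo}

When the conclusion holds, $0\to\calM'\to\calM\to\calM''\to0$ is an exact
sequence in $\calC^\st$. We begin with a lemma on matrices. We write $u$
for $\underline\pi\in R$ and normalize the valuation $v$ of $R$ by
$v(u)=1$. The valuation of a matrix is the least valuation of an entry.

\begin{lemma}\label{lem:matrix}
Let $B,Y\in M_d(R)$ have nonzero determinants and satisfy
$u^{er}B^{-1}\in M_d(R)$ and $\phi(Y)B=u^{er}Y$. Let $C\in M_{d'}(R)$ and
$H\in M_{d\times d'}(R)$. If $BH\equiv\phi(H)C$ and $\phi(Y)\phi(H)\equiv0$
modulo $u^{ep}$, then $\phi(H)\equiv0$ modulo $u^{ep}$.
\end{lemma}

\begin{proof}
Put $H_0=H$, $H_{n+1}=B^{-1}\phi(H_n)C$ and $v_n=v(H_{n+1}-H_n)$. Then
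$v_0\geq e(p-r)\geq2e$ and $v_{n+1}\geq pv_n-er\geq v_n+e$. So $H_n$ has a
limit $H_\infty\equiv H\pmod{u^e}$, and $BH_\infty=\phi(H_\infty)C$. The
matrix $Z=YH_\infty$ satisfies $v(Z)\geq e$ and $\phi(Z)C=u^{er}Z$. If
$Z\neq0$, this equation gives $(p-1)v(Z)\leq er$, which is absurd. Hence
$H_\infty=0$ and $v(H)\geq e$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:key}]
In the first three steps we assume $p\frakM''=0$. We work in the ring
$\bar A=\Acris/(p,\Fil^p\Acris)=R/u^{ep}$.

\smallskip\noindent\emph{Step 1: coordinates.}
Let $m=(m_1,\dots,m_d)$ be a basis of $\frakM''$ over $k[[u]]$. Write
$\phi(m)=mA$ and $B=u^{er}A^{-1}$. Then $\Fil^r\calM''$ is generated by
$\Fil^pS\cdot\calM''$, on which $\phi_r$ vanishes, and by $(1\otimes m)B$,
which $\phi_r$ sends to $c^r(1\otimes m)$. Let $\lambda:\calM\to\bar A^d$
be the projection to $\calM''$ followed by the coordinates in the basis
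$1\otimes m$. For $x\in\Fil^r\calM$ we get
\begin{equation}\label{eq:Gamma}
(\lambda(x),\lambda(\phi_rx))\in
\Gamma:=\{(By,c^r\phi(y)):y\in\bar A^d\}.
\end{equation}
The group $\Gamma$ is stable under $(a,b)\mapsto(sa,\phi(s)b)$ for
$s\in\bar A$.

As $\mathrm{Frac}\,R$ is algebraically closed, there is
$Y\in\mathrm{GL}_d(\mathrm{Frac}\,R)$ with $\phi(Y)=YA$. Its entries are in
$R$ because $pv(Y)\geq v(Y)$. We have $\phi(Y)B=u^{er}Y$. So, by sending
$1\otimes m$ to a row of $\phi(Y)$, we obtain a morphism
$\calM''\to\Acris/p$, that is, an element of $U$.

\smallskip\noindent\emph{Step 2: a Taylor series vanishes on $\calM'$.}
Choose $g\in G_K$ with $g(\pi_1)\neq\pi_1$. Then
$\varepsilon=g^{-1}(g(\underline\pi)/\underline\pi)$ generates $\Z_p(1)$.
For $f\in U$, the element $gf$ vanishes on $\calM'$. By lemma
\ref{lem:taylor}, after applying $g^{-1}$, this reads
\begin{equation}\label{eq:stable}
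\sum_if(N^{(i)}x)\gamma_i([\varepsilon]-1)=0\qquad(x\in\calM').
\end{equation}
The element $t=\log[\varepsilon]$ is a unit multiple of $[\varepsilon]-1$
in $\Acris$ (see \cite[\S5.2]{Fo2}). Thus $t=Et'$ with $t'\in\Acris$, and
$\phi(t)=pt$ gives $t=c\phi(t')$. The image of $t$ in $\bar A$ has
valuation $\delta=ep/(p-1)$; in particular $t^p=0$ there. Define
$$h:\calM\to\bar A^d,\qquad h(x)=\sum_{i<p}\frac{t^i}{i!}\lambda(N^ix).$$
By the Leibniz rule, $h(sx)=\iota(s)h(x)$ with
$\iota(s)=\sum_{i<p}t^iN^i(s)/i!$. Reduce \eqref{eq:stable} to $\bar A$ and
use the formal identity $(1+\xi)^N=\exp(N\log(1+\xi))$ modulo $\xi^p$. This
gives $\phi(Y)h(x)=0$ for $x\in\calM'$. Moreover, for $x\in\Fil^r\calM$,
lemma \ref{lem:Nw} gives $E^iN^ix\in\Fil^r\calM$ and
$$h(x)=\sum_{i<p}\frac{t'^i}{i!}\lambda(E^iN^ix),\qquad
h(\phi_rx)=\sum_{i<p}\frac{\phi(t')^i}{i!}\lambda(\phi_r(E^iN^ix)).$$
Hence $(h(x),h(\phi_rx))\in\Gamma$ by \eqref{eq:Gamma}.

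Choose a row $\mathbf x=(x_1,\dots,x_{d'})$ of elements of $\Fil^r\calM'$
such that $\phi_r(\mathbf x)$ generates $\calM'$, and write
$\mathbf x=\phi_r(\mathbf x)C_0$ with $C_0\in M_{d'}(S)$. There is a matrix
$H$ over $\bar A$ with $h(\mathbf x)=BH$ and
$h(\phi_r\mathbf x)=c^r\phi(H)$. It satisfies
$BH=\phi(H)\,c^r\iota(C_0)$ and $\phi(Y)\phi(H)=0$. Lemma \ref{lem:matrix},
applied to arbitrary lifts, gives $\phi(H)=0$. So $h$ vanishes on
generators of $\calM'$, hence on $\calM'$.

\smallskip\noindent\emph{Step 3: the leading term.}
Let $a\leq ep$ be the largest integer such that
$N(\calM')\subset\calM'+\mathfrak a\calM$, where
$\mathfrak a=(p,u^a)+\Fil^pS$. The ideal $\mathfrak a$ is stable under $N$,
since $N(E)\equiv-eE\pmod p$. So $\calM'+\mathfrak a\calM$ is stable under
$N$, and $\lambda(N^ix)\in u^a\bar A^d$ for all $x\in\calM'$ and all $i$.
From $h(x)=\lambda(x)=0$ we get $t\lambda(Nx)\in t^2u^a\bar A^d$.

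Suppose $a+\delta<ep$. As $S/(p,\Fil^pS)=k[u]/u^{ep}$, there is
$x\in\calM'$ such that a coordinate of $\lambda(Nx)$ has valuation exactly
$a$. That coordinate of $t\lambda(Nx)$ has valuation
$a+\delta<\min(ep,a+2\delta)$, a contradiction. Therefore
$a\geq ep-\delta\geq e(p-2)\geq er$.

Thus, for $x\in\Fil^r\calM'$, the image $y$ of $Nx$ in $\calM''$ lies in
$\Fil^rS\cdot\calM''$. The image of $cN\phi_r(x)=\phi_r(ENx)$ in $\calM''$
is then $\phi_r(Ey)=pc\,\phi_r(y)=0$. The map $\calM'\to\calM''$ induced by
$N$ is $S$-linear and kills generators, so it is zero.

\smallskip\noindent\emph{Step 4: the general case.}
We use induction on the exponent of $U$. Let $\frakM_1''$ be the quotient of
$\frakM''/p\frakM''$ by its $u$-torsion, and let $\frakM_1$ be the kernel of
$\frakM\to\frakM''_1$. By (F2), $T_\qst(\calM''_1)=U[p]$, which is stable
under $G_K$. By the case already treated, $\calM_1\in\calC^\st$, and
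$T_\st(\calM_1)=T_\st(\calM)/U[p]$ as $G_K$-modules. The quotient
$\frakM_1/\frakM'$ corresponds to the stable subgroup $U/U[p]$, so the
induction hypothesis applies to $\frakM'\subset\frakM_1$.
\end{proof}

\begin{cor}\label{cor:same}
We have $\calC^\st=\ModN{S_\infty}$.
\end{cor}

\begin{proof}
Step 4 with $\frakM'=0$ writes a nonzero $\calM\in\calC^\st$ as an extension
of an object of $\ModN{S_1}$ by an object of $\calC^\st$ of smaller
exponent.
\end{proof}

\begin{cor}\label{cor:hom}
For $\calM,\calM_1\in\calC^\st$, the functor $T_\st$ identifies
$\Hom(\calM,\calM_1)$ with the set of $G_K$-equivariant maps
$a:T_\st(\calM_1)\to T_\st(\calM)$ such that
$\MM(a)(\frakM)\subset\frakM_1$.
\end{cor}

\begin{proof}
Given such an $a$, we must show that $\alpha=\MM(a):\frakM\to\frakM_1$
induces a map commuting with $N$. The graph of $\alpha$ is the kernel of the
surjection $(\alpha,-1):\frakM\oplus\frakM_1\to\frakM_1$. The corresponding
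subgroup $U$ is the image of $(a,-1)$, which is stable under $G_K$. By
theorem \ref{th:key}, the graph of $\calM\to\calM_1$ is stable under $N$.
\end{proof}

\subsection{The functors $\Max$ and $\Min$}\label{subsec:max}

We can now follow the pattern of \cite[\S3]{CL}. Fix
$\star\in\{\st,\cris\}$.

\begin{deftn}
A \emph{model} of a finite $\Z_p$-representation $T$ of $G_K$ is a
submodule $\frakM\subset\MM(T)$ which arises from an object
$\calM\in\calC^\star$ and a $G_K$-equivariant isomorphism
$T_\st(\calM)\simeq T$.
\end{deftn}

By corollary \ref{cor:hom}, a model determines $\calM$ up to a canonical
isomorphism.

\begin{lemma}\label{lem:models}
Let $a:T_1\to T$ be $G_K$-equivariant and put $\alpha=\MM(a)$.
\begin{itemize}
\item[(i)] If $a$ is injective and $\frakM$ is a model of $T$, then
$\alpha(\frakM)$ is a model of $T_1$.
\item[(ii)] If $a$ is surjective and $\frakM_1$ is a model of $T_1$, then
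$\alpha^{-1}(\frakM_1)$ is a model of $T$.
\item[(iii)] If $\frakM$ and $\frakM_1$ are models of $T$ and $T_1$, then so
are $\frakM\cap\alpha^{-1}(\frakM_1)$ and $\alpha(\frakM)+\frakM_1$
respectively.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\calM\in\calC^\star$ and let $U\subset T_\st(\calM)$ be a
subrepresentation. Let $\frakM'$ and $\frakM''$ be the kernel and the image
of $\frakM\to\MM(U)$. By theorem \ref{th:key}, $\calM'$ and $\calM''$ are in
$\calC^\st$, with representations $T_\st(\calM)/U$ and $U$. Since
$\frakM''$ has no $u$-torsion and
$\calM/J\calM=W\otimes_\sigma\frakM/u\frakM$, the sequence
$0\to\calM'\to\calM\to\calM''\to0$ stays exact modulo $J$. So $\calM'$ and
$\calM''$ are crystalline when $\calM$ is. This proves (i) and (ii). For
(iii), apply them to the model $\frakM\oplus\frakM_1$, with the surjection
$(1,a):T\oplus T_1\to T$ and the injection $(a,1):T_1\to T\oplus T_1$.
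\end{proof}

Let $\mathcal R^\star$ be the full subcategory of representations that have
a model. It is stable under direct sums, subobjects and quotients, hence is
abelian.

\begin{prop}\label{prop:formal}
Theorem \ref{th:main} holds with $\mathcal R^\star$ in place of
$\Rep_r^\star$.
\end{prop}

\begin{proof}
By lemma \ref{lem:models} (iii) with $a=\mathrm{id}$, the models of
$T_\st(\calM)$ are stable under finite sums and intersections. By (F3) there
is a greatest one and a smallest one. These define $\Max(\calM)$ and
$\Min(\calM)$, and corollary \ref{cor:hom} provides $\iota_{\max}$ and
$\iota_{\min}$. Lemma \ref{lem:models} (iii) also shows that
$\alpha(\frakM)\subset\frakM_1$ whenever $\frakM_1$ is the greatest model or
$\frakM$ is the smallest. Corollary \ref{cor:hom} therefore gives
$$\Hom(\calM,\Max(\calM_1))=\Hom_{G_K}(T_\st(\calM_1),T_\st(\calM))
=\Hom(\Min(\calM),\calM_1).$$
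These identities give the universal properties, the functoriality and the
adjunctions. They also show that $T_\st$ is an anti-equivalence from
$\Max^\star$ and from $\Min^\star$ onto $\mathcal R^\star$. Through these
anti-equivalences both $\Max$ and $\Min$ become $T_\st$. So they are exact
and idempotent, they induce quasi-inverse equivalences, and they invert the
same morphisms as $T_\st$. Finally, a functor with a fully faithful adjoint
is the localization at the morphisms it inverts.
\end{proof}

\noindent{\it Remark.} Our $\Max$ differs from that of \cite{CL}. Assume
$r\geq1$ and $\mu_p\subset K$, and let $T$ be the $p$-torsion of the Tate
curve with parameter $\pi$. Then $G_\infty$ acts trivially on $T$, but $G_K$
does not. The greatest Kisin module in $\MM(T)$ has a basis fixed by $\phi$.
Any monodromy operator kills this basis, since $N\phi_0=p\phi_0N$, and
therefore gives the trivial action of $G_K$. So this module is not a model
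of $T$.

\section{Lifting the fibre at $u=0$}\label{sec:gauges}

\subsection{Gauges}

We use a concrete variant of the Frobenius gauges of Fontaine and Jannsen
\cite{FJ}. If $D$ is a $W$-module, $W$ acts on $D\times D$ by
$a(x,y)=(ax,\sigma(a)y)$.

\begin{deftn}
Let $h\geq0$. A \emph{gauge of height $\leq h$} is a $W$-module $D$ with
submodules $D^w\subset D\times D$, for $w\in\Z$, such that:
\begin{itemize}
\item if $(x,y)\in D^w$, then $(x,py)\in D^{w-1}$ and $(px,y)\in D^{w+1}$;
\item the first projection $D^w\to D$ is bijective for $w\leq0$, and the
second one is bijective for $w\geq h$.
\end{itemize}
A morphism is a $W$-linear map respecting all the $D^w$. It is a
\emph{cover} if it is surjective on each $D^w$. The gauge $D(1)$, of height
$\leq h+1$, is $D$ with $D(1)^w=D^{w-1}$. A \emph{monodromy} on $D$ is a
morphism $N:D\to D(1)$.
\end{deftn}

We write $D^0=\{(x,Fx)\}$ and $D^h=\{(Vy,y)\}$. Then $FV=VF=p^h$,
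\begin{equation}\label{eq:outside}
D^w=\{(x,p^{-w}Fx)\}\quad(w\leq0),\qquad
D^w=\{(p^{w-h}Vy,y)\}\quad(w\geq h),
\end{equation}
and a monodromy satisfies $NF=pFN$. A submodule $D'$ stable under $F$ and
$V$ is a gauge of height $\leq h$, with $D'^w=D^w\cap(D'\times D')$. Fibre
products of gauges of height $\leq h$ exist and are computed on each $D^w$.
In particular, covers are stable under base change.

Let $\Lambda$ be a finite free $W$-module with two bases $(\be_\alpha)$ and
$(\bff_\alpha)$, and let $w_\alpha\in\{0,\dots,h\}$. Define a
$\sigma$-linear map $F$ by $F\be_\alpha=p^{w_\alpha}\bff_\alpha$, and put
$\Lambda^w=\{(x,y)\in\Lambda\times\Lambda:Fx=p^wy\}$. We call such a gauge
\emph{free}. The module $\Lambda^w$ is generated by the pairs
\begin{equation}\label{eq:gens}
(p^{\max(w-w_\alpha,0)}\be_\alpha,\ p^{\max(w_\alpha-w,0)}\bff_\alpha).
\end{equation}
So a linear map $\Lambda\to D$ is a morphism as soon as it sends each
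$(\be_\alpha,\bff_\alpha)$ into $D^{w_\alpha}$.

\begin{lemma}\label{lem:cover}
A finitely generated gauge $D$ of height $\leq h$ is covered by a free gauge
of height $\leq h$.
\end{lemma}

\begin{proof}
Take finitely many pairs $(x_\alpha,y_\alpha)\in D^{w_\alpha}$, with
$0\leq w_\alpha\leq h$, which include generators of each of $D^0,\dots,D^h$.
Put $\Lambda=\bigoplus W\be_\alpha$. Both maps $\be_\alpha\mapsto x_\alpha$
and $\be_\alpha\mapsto y_\alpha$ are surjections onto $D$. As $W$ is local,
they differ by an automorphism of $\Lambda$. So the first map sends some
basis $(\bff_\alpha)$ to $(y_\alpha)$, and it is then a cover.
\end{proof}

To lift a monodromy as well, we first split it into maps between gauges of
decreasing heights.

\begin{prop}\label{prop:gaugelift}
Let $D$ be a gauge of finite length and height $\leq r$, with a monodromy
$N$. There exist a free gauge $\Lambda$ of height $\leq r$, a nilpotent
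monodromy $N_\Lambda$ on it, and a cover $\bar\mu:\Lambda\to D$ with
$\bar\mu N_\Lambda=N\bar\mu$. If $N=0$, one can take $N_\Lambda=0$.
\end{prop}

\begin{proof}
The last claim is lemma \ref{lem:cover}. For $0\leq h\leq r$, put
$$C_h=\{m=(m_b)_{b\geq0}\ :\ (m_{b+1},m_b)\in D^h\text{ for all }b\},$$
with $(am)_b=\sigma^{-b}(a)m_b$ for $a\in W$. For $w\leq h$, put
$$C_h^w=\{(x,y)\in C_h\times C_h\ :\ (x_0,y_0)\in D^w,\
y_{b+1}=p^{h-w}x_b\text{ for all }b\},$$
and use \eqref{eq:outside} for $w>h$. Note that if $x\in C_h$ and
$(x_0,y_0)\in D^w$, the sequence $y$ given by this formula is automatically
in $C_h$. It follows that $C_h$ is a gauge of height $\leq h$, with
$$Fm=(Fm_0,p^hm_0,p^hm_1,\dots),\qquad Vm=(m_1,m_2,\dots).$$
The map $m\mapsto m_0$ is a morphism $C_h\to D$, and it is an isomorphism
for $h=r$. For $h\geq1$, applying $N$ to each term defines a morphism
$N:C_h\to C_{h-1}(1)$.

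Put $D_h=\sum_{a\geq0}F^aN^{r-h}(C_r)\subset C_h$. Since $VN=NV$, $VF=p^h$
and $NF=pFN$, this submodule is stable under $F$ and $V$, and
$N(D_h)\subset D_{h-1}$ for $h\geq1$. We claim that it has finite length.
Suppose $p^nD=0$. The term $(F^am)_b$ is divisible by $p^{h\min(a,b)}$. So
if $h\geq1$ and $a\geq n$, the sequence $F^am$ vanishes in all indices
$b\geq n$, and the claim follows. If $h=0$, then $C_0$ is the inverse limit
of $D$ along $F$, which has finite length by Fitting's lemma. Also, for
$m\in C_0$,
\begin{equation}\label{eq:bottom}
Nm_0=NF^nm_n=p^nF^nNm_n=0.
\end{equation}

By lemma \ref{lem:cover}, we can choose successively free gauges $\Lambda_h$
of height $\leq h$ and covers
$$\Lambda_0\to D_0,\qquad
\Lambda_h\to D_h\times_{D_{h-1}(1)}\Lambda_{h-1}(1)\quad(1\leq h\leq r).$$
By induction each $\Lambda_h\to D_h$ is a cover. Put
$\Lambda=\bigoplus_h\Lambda_h$. Let $N_\Lambda$ be given by the maps
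$\Lambda_h\to\Lambda_{h-1}(1)$ and by $0$ on $\Lambda_0$, and let $\bar\mu$
be the sum of the maps $\Lambda_h\to D_h\to D$. It is a cover because
$D_r=C_r\simeq D$. It commutes with the monodromies by construction and by
\eqref{eq:bottom}.
\end{proof}

\subsection{The gauge of a Breuil module}

Let $\calM\in\calC^\st$. The module
$D=\calM/J\calM=\phi^*\frakM/u\phi^*\frakM$ has finite length. For $w\leq r$,
let $D^w$ be the image of
$$\rho_w:\Fil^w\calM\to D\times D,\qquad
x\mapsto(x\bmod J,\ \phi_w(x)\bmod J).$$
For $w>r$, put $D^w=\{(p^{w-r}x,y):(x,y)\in D^r\}$.

\begin{lemma}\label{lem:residue}
This makes $D$ a gauge of height $\leq r$, on which $N$ induces a monodromy.
For $0\leq w\leq r$,
$$\ker\rho_w=u\,\Fil^w\calM+(\Fil^wS\cap J)\calM.$$
\end{lemma}

\begin{proof}
We have $\rho_w(sx)=s(0)\rho_w(x)$. Together with \eqref{eq:axiom}, this
shows that the right-hand side lies in $\ker\rho_w$. Next,
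$S=\si+\Fil^wS$ and $\Fil^wS=WE^w+(\Fil^wS\cap J)$, since the constant terms
of elements of $\Fil^wS$ are divisible by $p^w$. So, modulo
$(\Fil^wS\cap J)\calM$, every element of $\Fil^w\calM$ comes from some
$x\in\phi^*\frakM$. As $E$ is injective on $\frakM$, we have $\psi(x)=E^wm$
with $m\in\frakM$, and then $\phi_w(x)=c^w\otimes m$. If $\rho_w(x)=0$, then
$x=ux'$ and $m=um'$. As $\frakM$ has no $u$-torsion, $\psi(x')=E^wm'$, so
$x\in u\,\Fil^w\calM$. This proves the formula.

When $w=r$, the condition $m=um'$ alone implies $x\in u\phi^*\frakM$,
because $E^rm'$ is in the image of the injective map $\psi$. So the second
projection $D^r\to D$ is injective. It is surjective because the image of
$\phi_r$ generates $\calM$. For $w\leq0$, $D^w$ is the graph of the map
induced by $\phi_w$. Finally, let $\rho_w(x)=(a,b)$. Then
$\rho_{w-1}(x)=(a,pb)$, and $\rho_{w+1}(Ex)=\frac{E(0)}p\,(pa,b)$ if $w<r$.
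By lemma \ref{lem:Nw}, $\rho_{w-1}(Nx)=(Na,Nb)$. The remaining assertions
follow.
\end{proof}

\section{Construction of strongly divisible modules}\label{sec:lift}

We fix $\calM\in\calC^\st$, with gauge $D$.

\subsection{An approximate solution}

Let $\calP$ be a finite free $S$-module with a basis $(\be_\beta)$, each
$\be_\beta$ having a \emph{weight} $w_\beta\in\{0,\dots,r\}$. Put
$\Fil^w\calP=\bigoplus_\beta\Fil^{w-w_\beta}S\,\be_\beta$ for $w\leq r$. A
\emph{Frobenius} on $\calP$ is a $\phi$-semi-linear map $\Phi$ with
$\Phi(\be_\beta)=p^{w_\beta}\bff_\beta$ for some basis $(\bff_\beta)$. With
$\phi_r=p^{-r}\Phi$, it makes $\calP$ an object of $\Mod S$. The $\Fil^w$ of
this object are the ones just defined, and $\phi_w=p^{-w}\Phi$.

A connection $\nabla$ on $\calP$ is \emph{transversal} if
$\nabla\be_\beta\in\Fil^{w_\beta-1}\calP$ for all $\beta$. It then maps
$\Fil^w\calP$ to $\Fil^{w-1}\calP$, and there is a unique connection
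$\nabla^\Phi$ with $\nabla^\Phi\Phi=p\Phi\nabla$, namely
\begin{equation}\label{eq:pull}
\nabla^\Phi(\bff_\beta)=p^{1-w_\beta}\Phi(\nabla\be_\beta).
\end{equation}
If $\nabla^\Phi=\nabla$, then $\calP$ is strongly divisible. Congruences
modulo $u^m$ will always be meant after extending scalars to $K_0[[u]]$.
For transversal connections, \eqref{eq:pull} gives
\begin{equation}\label{eq:contract}
\nabla\equiv\tilde\nabla\pmod{u^m}\quad\Longrightarrow\quad
\nabla^\Phi\equiv\tilde\nabla^\Phi\pmod{u^{pm}}.
\end{equation}

Now let $\mu:\calP\to\calM$ be an $S$-linear surjection with
$\mu(\be_\beta)\in\Fil^{w_\beta}\calM$. We say that $\Phi$ is
\emph{compatible} if $\mu(\bff_\beta)=\phi_{w_\beta}(\mu\be_\beta)$ for all
$\beta$. By \eqref{eq:axiom}, this means that $\mu$ is a morphism in
$\pMod$. We say that $\nabla$ is \emph{compatible} if $\mu\nabla=N\mu$. If
$\Phi$ and a transversal $\nabla$ are compatible, then so is $\nabla^\Phi$,
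by \eqref{eq:pull} and lemma \ref{lem:Nw}.

Put $\calP'=\ker\mu$ and $\calH=\Hom_S(\calP,\calP')\subset\End_S(\calP)$.
Two compatible connections differ by an element of $\calH$. The module
$\calP'$ is finite free. Indeed, $\frakM$ has no $u$-torsion, so it has a
resolution $0\to\si^d\to\si^d\to\frakM\to0$. The first map is invertible
after inverting $p$, so we get a resolution $0\to S^d\to S^d\to\calM\to0$.
By Schanuel's lemma, $\calP'$ is finite projective over the local ring $S$.
Thus $\calH$ is free and $\calH[1/p]=\End_S(\calP)[1/p]$. Consequently, an
element of $\calH$ vanishes modulo $u^m$ if and only if it lies in
$J_m\calH$.

\begin{prop}\label{prop:start}
One can find $\calP$, $\mu$, a compatible Frobenius $\Phi$ and a compatible
transversal connection $\nabla_0$ with the following properties.
\begin{itemize}
\item[(a)] The basis consists of vectors $\be_{\alpha,j}$ of weight
$w_\alpha-j$, where $0\leq j\leq\max(w_\alpha-1,0)$. Put
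$\calP^0=\bigoplus_\alpha S\be_{\alpha,0}$. Whenever $w_\alpha-j\geq2$,
$$\nabla_0\be_{\alpha,j}=u\,\be_{\alpha,j+1}+n_{\alpha,j}\quad\text{with}
\quad n_{\alpha,j}\in\Fil^{w_\alpha-j-1}\calP^0.$$
\item[(b)] $\nabla_0^\Phi\equiv\nabla_0\pmod{u^p}$.
\item[(c)] If $\calM$ is crystalline, then $\nabla_0(\calP)\subset J\calP$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the module $\calP^0$.} Take $\Lambda$, $N_\Lambda$ and
$\bar\mu$ as in proposition \ref{prop:gaugelift}, with bases
$(\be_\alpha)$, $(\bff_\alpha)$ and weights $w_\alpha$. Put
$\calP^0=S\otimes_W\Lambda$ and $\be_{\alpha,0}=1\otimes\be_\alpha$. Choose
$\mu(\be_{\alpha,0})\in\Fil^{w_\alpha}\calM$ whose image under
$\rho_{w_\alpha}$ is $(\bar\mu\be_\alpha,\bar\mu\bff_\alpha)$. By Nakayama's
lemma, $\mu:\calP^0\to\calM$ is surjective.

Let $0\leq w\leq r$. By \eqref{eq:gens}, $\mu(\Fil^w\calP^0)$ maps onto
$D^w$. It also contains $\Fil^wS\cdot\calM$. So
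$\Fil^w\calM/\mu(\Fil^w\calP^0)$ is finitely generated over $\si$, and
multiplication by $u$ is surjective on it by lemma \ref{lem:residue}. Hence
it is zero. The same lemma now gives
\begin{equation}\label{eq:kerlift}
\ker\rho_w\subset\mu(\Fil^w\calP^0\cap J\calP^0).
\end{equation}
This also holds for $w=-1$, where both sides equal $J\calM$.

Since $J\calM=\mu(J\calP^0)$, we can lift $\bff_\alpha$ to
$\bff_{\alpha,0}\in\calP^0$ with
$\mu(\bff_{\alpha,0})=\phi_{w_\alpha}(\mu\be_{\alpha,0})$. This defines a
compatible Frobenius $\Phi$ on $\calP^0$ which lifts $F$. We have
$(N_\Lambda\be_\alpha,N_\Lambda\bff_\alpha)\in\Lambda^{w_\alpha-1}$. So, by
\eqref{eq:gens}, $N_\Lambda\be_\alpha$ has a lift
$n_{\alpha,0}\in\Fil^{w_\alpha-1}\calP^0$. The elements $\mu(n_{\alpha,0})$
and $N\mu(\be_{\alpha,0})$ have the same image
$(N\bar\mu\be_\alpha,N\bar\mu\bff_\alpha)$ under $\rho_{w_\alpha-1}$. By
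\eqref{eq:kerlift}, the lift can be chosen so that they are equal.

\smallskip\noindent\emph{Step 2: the auxiliary vectors.}
For $1\leq j\leq w_\alpha-1$, add a basis vector $\be_{\alpha,j}$, and put
$\mu(\be_{\alpha,j})=0$, $\bff_{\alpha,j}=\be_{\alpha,j}$ and
$n_{\alpha,j}=0$. Define $\nabla_0\be_{\alpha,j}$ by the formula in (a) if
$w_\alpha-j\geq2$, and as $n_{\alpha,j}$ otherwise. Then $\Phi$ and
$\nabla_0$ are compatible, and $\nabla_0$ is transversal. On $\calP/J\calP$
it induces the nilpotent operator $N_\Lambda\oplus0$. This gives (c). As
$N_\Lambda F=pFN_\Lambda$, it also gives
$\nabla_0^\Phi\equiv\nabla_0\pmod u$.

\smallskip\noindent\emph{Step 3: from $u$ to $u^p$.}
Suppose $\nabla_0^\Phi-\nabla_0\in J_i\calH$ with $1\leq i<p$. Since
$J_i=Wu^i+J_{i+1}$, this difference is congruent to $u^i\eta$ modulo
$u^{i+1}$ for some $\eta\in\calH$. For $\xi\in\calH$ put $b=1+u^i\xi$. Then
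$b\Phi$ is a compatible Frobenius, and
$$\nabla_0^{b\Phi}=b\nabla_0^\Phi b^{-1}\equiv
\nabla_0+u^i\big(\eta+i\xi-[\nabla_0,\xi]\big)\pmod{u^{i+1}}.$$
The operator $[\nabla_0,\cdot\,]$ is nilpotent on
$\calH/J\calH\subset\End_W(\calP/J\calP)[1/p]$, and $i$ is a unit. So we can
choose $\xi$ with $\eta+i\xi-[\nabla_0,\xi]\in J\calH$. We replace $\Phi$ by
$b\Phi$ and repeat until (b) holds.
\end{proof}

\subsection{Restoring transversality}

Keep the data of proposition \ref{prop:start}. Following Dwork's trick, we
would like to iterate $\nabla\mapsto\nabla^\Phi$, but $\nabla^\Phi$ need not
be transversal. Property (a) lets us correct this by a change of basis, in
the manner of a cyclic vector, at the cost of at most $r-1$ divisions by
$u$. The next lemma shows that the gain in \eqref{eq:contract} outweighs
this cost. Put $m^\flat=\lfloor m/p\rfloor+1$, so that $pm^\flat>m$.

\begin{lemma}\label{lem:trunc}
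For $1\leq j\leq r-1$ there is a $W$-linear map $\tau_j:u^{-j}J_p\to\si$
such that $s-\tau_j(s)\in(\Fil^{r-j}S)[1/u]$ for all $s$, and
$\tau_j(u^{-j}J_m)\subset u^{m^\flat}\si$ for all $m\geq p$.
\end{lemma}

\begin{proof}
It suffices to find, for each $i\geq p$, a polynomial
$t_i\in u^{i^\flat}W[u]$ with $u^i/q(i)!-u^jt_i\in\Fil^{r-j}S$. We then send
$u^{-j}\sum a_iu^i/q(i)!$ to $\sum a_it_i$. Write $q=q(i)$, $a=v_p(q!)$ and
$w=r-j$.

If $a=0$, take $t_i=u^{i-j}/q!$. We have $i-j>i/p$ because $j<p-1$.

If $a\geq1$, then $q\geq p$. As $u^e\equiv E\pmod p$, we can write
$u^{e(w-1+a)}=p^ay+E^wz$ with $y,z\in W[u]$. Put $\ell=i-j-e(w-1+a)$, so that
$\ell\geq i-e(r-1+a)$. From $a\leq\frac{q-1}{p-1}$ and $r\leq p-2$ we get
$$r-1+a\leq p-2+\frac{q-p}{p-1}<p-1+\frac{(q-p)(p-1)}p=\frac{q(p-1)}p.$$
Since $eq\leq i$, this gives $\ell>i/p$. Take $t_i=u^\ell y\,p^a/q!$. Then
$u^i/q!-u^jt_i=u^{\ell+j}E^wz/q!$ belongs to
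$S\cap(\Fil^wS)[1/p]=\Fil^wS$.
\end{proof}

Let $\mathcal X=\nabla_0+J_p\calH$. This is the set of compatible
connections congruent to $\nabla_0$ modulo $u^p$.

\begin{prop}\label{prop:correct}
There is a map $g:\mathcal X\to1+u\calH$ such that:
\begin{itemize}
\item[(i)] $g(\nabla)^{-1}\nabla g(\nabla)$ is transversal for every
$\nabla\in\mathcal X$;
\item[(ii)] if $\nabla-\tilde\nabla\in J_m\calH$ with $m\geq p$, then
$g(\nabla)-g(\tilde\nabla)\in u^{m^\flat}\calH$.
\end{itemize}
\end{prop}

\begin{proof}
Extend $\nabla\in\mathcal X$ to $\calP[1/u]$. It preserves $u^{-j}\calP$ and
$u^{-j}J_m\calP'$ for all $j$ and $m$. Define vectors
$\be^\nabla_{\alpha,j}\in u^{-j}\calP$ by
\begin{equation}\label{eq:chain}
\be^\nabla_{\alpha,0}=\be_{\alpha,0},\qquad
\nabla\be^\nabla_{\alpha,j}=u\,\be^\nabla_{\alpha,j+1}+n_{\alpha,j}
\quad(w_\alpha-j\geq2).
\end{equation}
For $\nabla=\nabla_0$ these are the $\be_{\alpha,j}$. Suppose
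$\nabla-\tilde\nabla\in J_m\calH$. The identity
$$u\big(\be^\nabla_{\alpha,j+1}-\be^{\tilde\nabla}_{\alpha,j+1}\big)=
\nabla\big(\be^\nabla_{\alpha,j}-\be^{\tilde\nabla}_{\alpha,j}\big)
+(\nabla-\tilde\nabla)\be^{\tilde\nabla}_{\alpha,j}$$
shows by induction that
$\be^\nabla_{\alpha,j}-\be^{\tilde\nabla}_{\alpha,j}\in u^{-j}J_m\calP'$. In
particular $\be^\nabla_{\alpha,j}-\be_{\alpha,j}\in u^{-j}J_p\calP'$.

Fix a basis of $\calP'$ and let $\tau_j$ act on coordinates. Let
$g=g(\nabla)$ be the $S$-linear map which is the identity on $\calP^0$ and
satisfies
$$g(\be_{\alpha,j})=\be_{\alpha,j}+
\tau_j(\be^\nabla_{\alpha,j}-\be_{\alpha,j})\qquad(j\geq1).$$
Lemma \ref{lem:trunc} gives $g\in1+u\calH$, so that $g$ is invertible, and it
gives (ii). As $w_\alpha\leq r$, it also gives
\begin{equation}\label{eq:close}
g(\be_{\alpha,j})\equiv\be^\nabla_{\alpha,j}
\pmod{\Fil^{w_\alpha-j}S\cdot\calP[1/u]}.
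\end{equation}

For (i) we must show that $\nabla g(\be_{\alpha,j})\in g(\Fil^{w-1}\calP)$,
where $w=w_\alpha-j$. This is trivial if $w\leq1$. If $w\geq2$, then
\eqref{eq:chain} and \eqref{eq:close} give
$$\nabla g(\be_{\alpha,j})\equiv g(u\,\be_{\alpha,j+1}+n_{\alpha,j})
\pmod{\Fil^{w-1}S\cdot\calP[1/u]}.$$
So $g^{-1}\nabla g(\be_{\alpha,j})$ lies in
$\calP\cap(\Fil^{w-1}\calP)[1/u]$. This intersection is $\Fil^{w-1}\calP$,
because $\calP/\Fil^{w-1}\calP$ has no $u$-torsion.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of theorem \ref{th:lift}]
Starting from $\nabla_0$, define
$$g_n=g(\nabla_n),\qquad N_n=g_n^{-1}\nabla_ng_n,\qquad
\nabla_{n+1}=N_n^\Phi.$$
This makes sense. Indeed, if $\nabla_n\in\mathcal X$, then $N_n$ is
transversal, compatible (since $\mu g_n=\mu$), and congruent to $\nabla_0$
modulo $u$. So $\nabla_{n+1}$ is compatible, and
$\nabla_{n+1}\equiv\nabla_0^\Phi\equiv\nabla_0\pmod{u^p}$ by
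\eqref{eq:contract}. Thus $\nabla_{n+1}\in\mathcal X$.

Put $m_0=p$ and $m_{n+1}=pm_n^\flat>m_n$. If
$\nabla_{n+1}-\nabla_n\in J_{m_n}\calH$, then proposition
\ref{prop:correct} and \eqref{eq:contract} give successively
$$g_{n+1}-g_n\in u^{m_n^\flat}\calH,\qquad
N_{n+1}-N_n\in J_{m_n^\flat}\calH,\qquad
\nabla_{n+2}-\nabla_{n+1}\in J_{m_{n+1}}\calH.$$
So these relations hold for all $n$. They imply $p$-adic convergence. For
$(g_n)$, this is because $u^m\to0$ in $S$. For $(\nabla_n)$, note that
$\phi(J_m)\subset p^{q(m)}S$, since $v_p(q(pi)!/q(i)!)\geq q(i)$. By
\eqref{eq:pull}, $\nabla_{n+2}-\nabla_{n+1}$ therefore lies in
$p^{q(m_n^\flat)+1-r}\End_S(\calP)$.

Let $g_\infty$ and $\nabla_\infty$ be the limits. We have
$g_\infty\in1+J\calH$, so $g_\infty$ is invertible and $\mu g_\infty=\mu$.
The connection $N_\infty=g_\infty^{-1}\nabla_\infty g_\infty$ is the limit of
the $N_n$. So it is transversal, compatible, and congruent to $\nabla_0$
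modulo $u$, and $\nabla_\infty\Phi=p\Phi N_\infty$. Hence the compatible
Frobenius $\Phi_\infty=g_\infty^{-1}\Phi$ satisfies
$$N_\infty\Phi_\infty=p\,\Phi_\infty N_\infty.$$
With $\Phi_\infty$ and $N_\infty$, the module $\calP$ is strongly divisible,
and $\mu:\calP\to\calM$ is a surjective morphism in $\pModN$.

It remains to study the kernel. If $p^n\calM=0$, then $\mu$ factors through
$\calP/p^n\calP$. By (F1) it comes from a surjection $\frakP\to\frakM$, where
$\frakP$ is the free Kisin module of $\calP$. The kernel $\frakP'$ is free,
since $\frakM$ has projective dimension at most $1$. As $\psi$ is injective
on $\phi^*\frakM$, the snake lemma shows that $\frakP'$ is a free Kisin
module. By (F1) again, $\calP'$ is an object of $\Mod S$ and
$0\to\calP'\to\calP\to\calM\to0$ is exact. Since $\calP'$ is stable under
$N_\infty$, it is strongly divisible.

If $\calM$ is crystalline, then $N_\infty$ vanishes on $\calP/J\calP$. It
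then vanishes on $\calP'/J\calP'\subset(\calP/J\calP)[1/p]$ as well.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:main}]
By proposition \ref{prop:formal}, it suffices to show that
$\mathcal R^\star=\Rep^\star_r$. Theorem \ref{th:lift} and (F4) give
$\mathcal R^\star\subset\Rep_r^\star$. Conversely, by (F4), an object of
$\Rep_r^\star$ is a quotient of $T_\st(\calP)/p^n\simeq T_\st(\calP/p^n\calP)$
for some $n$ and some strongly divisible $\calP$, which is crystalline if
$\star=\cris$. It lies in $\mathcal R^\star$ by lemma \ref{lem:models} (ii).
\end{proof}

\section{Complements and questions}\label{sec:last}

\subsection{The case $r=p-1$}

The definitions of $\ModN{S_\infty}$ and $T_\st$ still make sense for
$r=p-1$. The obstruction familiar from Fontaine--Laffaille theory appears
there, and passing to minimal objects does not remove it.

\begin{prop}\label{prop:sharp}
For $K=K_0$, $\pi=p$ and $r=p-1$, the statement of theorem \ref{th:main} is
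false, for both values of $\star$.
\end{prop}

\begin{proof}
Let $\calM_0$ be $S_1$ with its standard structure. Let $\calM_1$ be $S_1$
with $\Fil^r\calM_1=\calM_1$, $\phi_r=\phi$ and the standard $N$. Both are
crystalline. The element $\omega=t^{p-1}/p$ lies in $\Fil^{p-1}\Acris$ and is
fixed by $\phi_{p-1}$. Modulo $p$ it is nonzero, it is not a unit, and it is
fixed by $G_K$ (see \cite[\S\S5.2, 5.3]{Fo2}). So $1$ and $\omega$ define
nonzero invariant elements of $T_\st(\calM_0)$ and $T_\st(\calM_1)$.

Suppose the theorem holds. Then the quotient map from
$T_\st(\calM_0\oplus\calM_1)$ by the line $\F_p\cdot(1,-\omega)$ comes from a
morphism $(\alpha_0,\alpha_1):\calM\to\calM_0\oplus\calM_1$, with $\calM$
minimal. We have $\alpha_0=\omega\alpha_1\neq0$ as maps to $\Ast/p$. So
$\mathfrak a=\alpha_0(\calM)$ is a nonzero proper ideal of $S_1$. It is
generated by elements of $\phi_r(\mathfrak a\cap\Fil^rS_1)$.

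Here $\phi(S_1)=k$, $c=u^p/p-1$, and $u^p/p\equiv-\gamma_p(E)\pmod p$. Also
$\phi_r(\gamma_i(E))=p^{i-p+1}c^i/i!$ vanishes modulo $p$ for $i>p$. Hence
$\phi_r(\Fil^rS_1)=c^{p-1}(k+k\gamma_p(E))$. As $\mathfrak a$ is proper, this
forces $\mathfrak a\subset\gamma_p(E)S_1$. But $\phi_r$ maps the latter ideal
into $kc^p$, whose nonzero elements are units. So $\mathfrak a=0$, a
contradiction.
\end{proof}

\subsection{The rank of a lift}

Proposition \ref{prop:gaugelift} and the auxiliary vectors of proposition
\ref{prop:start} both increase the rank, and we have made no attempt to keep
it small.

\begin{question}
What is the least possible rank of $\calP$ in theorem \ref{th:lift}? Is it
bounded in terms of $r$ and the number of generators of $\calM$,
independently of the power of $p$ that kills $\calM$?
\end{question}

\end{document}
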